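# Distilling noisy Gaussian states is impossible even if only one party is Gaussian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the no-go theorem for Gaussian entanglement distillation needs only one Gaussian party. Alice is restricted to Gaussian operations, while Bob may apply any quantum operation to arbitrarily many copies, with two-way communication and postselection. We determine all states that they can reach from any multimode Gaussian state. One matrix inequality decides between two extremes: either no pure entangled state can be approached, or every state can. All states of full rank belong to the first class. The largest log-negativity available to one output mode of Alice follows from a four-variable semidefinite program, which we solve in closed form when she holds one mode per copy. For two Gaussian parties, we give a necessary and sufficient criterion for many-copy conversion between mixed Gaussian states.

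---

Entangled light loses purity on its way through a fiber or the atmosphere, and distillation is the standard remedy. With unrestricted local operations it works for every Gaussian state with a non-positive partial transpose [1]. With the operations that are easiest to implement, it does not. Eisert, Scheel, and Plenio proved this for two copies of a symmetric two-mode state and homodyne detection [2]. Fiurášek [3] and Giedke and Cirac [4] treated general Gaussian operations, the latter for any number of modes and copies. Later work covers error correction [5], other Gaussian resources [6], mixtures of Gaussian operations [7], and repeaters [8].

In these theorems the parties who process the state are all Gaussian. This leaves open a natural architecture, in which a well-equipped station serves a user who has only squeezers, beam splitters, and homodyne detectors. Such a station does have some power, since noiseless amplification by the receiver can undo pure loss [9]. One might expect a station with a quantum computer to remove thermal noise as well. We therefore consider protocols on $\rho^{\otimes N}$, for any $N$, made of finitely many steps of the following kinds:

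(i) Alice appends vacuum modes, applies Gaussian unitaries, performs homodyne measurements, or discards modes. This generates all Gaussian channels and measurements.

(ii) Bob applies an arbitrary quantum instrument, with arbitrary ancillas.

(iii) The parties communicate. Each step may depend on all earlier outcomes, and in the end they may accept any set of records of nonzero probability.

The same one-sided class was recently studied for the remote generation of Wigner negativity [10]. We call a state *reachable* if accepted outputs approximate it arbitrarily well in trace norm.

Our main result is an exact description of the reachable states. It shows that the station cannot distill any Gaussian state of full rank, and it identifies all exceptional states. As in Ref. [2], we quantify entanglement by the log-negativity $E_N(\sigma)=\log_2\|\sigma^{T_A}\|$, with $\|\cdot\|$ the trace norm [11].

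We also complete the picture for two Gaussian parties. Exact conversion criteria were known for two-mode states under local channels [12] and for pure states [13], while Refs. [4,6] give necessary conditions for many copies. We obtain a criterion for many copies of arbitrary mixed states.

Let $R$ be the vector of quadratures, with $[R_j,R_k]=i\Omega_{jk}$. The symbol $\Omega$ denotes the symplectic form of whatever size is needed, and in a bipartite system $\Omega_A=\Omega\oplus0$ and $\Omega_B=0\oplus\Omega$. A Gaussian state has characteristic function $\chi(\xi)=\mathrm{tr}[\rho e^{i\xi^TR}]=e^{i\xi^Td-\xi^T\gamma\xi/4}$. Its covariance matrix obeys $\gamma+i\Omega\ge0$, and the vacuum has $\gamma=\mathbb 1$. A Gaussian channel $\Phi$ maps $\chi(\xi)$ to $\chi(X^T\xi)e^{i\xi^Td-\xi^TY\xi/4}$. It is completely positive exactly when its *noise matrix*

$$E(\Phi)=Y+i\Omega-iX\Omega X^T$$

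is positive semidefinite [14].

We also assign a noise matrix to a bipartite state, namely a Schur complement of $\gamma+i\Omega$:

$$\gamma=\begin{pmatrix}\gamma_A&C\\C^T&\gamma_B\end{pmatrix},\qquad E=\gamma_A+i\Omega-C(\gamma_B+i\Omega)^{\rm MP}C^T .\tag{1}$$

Here MP denotes the Moore–Penrose inverse. Equivalently, for complex vectors $v$,

$$v^\dagger Ev=\min_w\,(v,w)^\dagger(\gamma+i\Omega)(v,w).\tag{2}$$

The decisive number is

$$\delta=\max\{t\in[0,2]:E\ge t\,i\Omega\}=\max\{t\in[0,2]:\gamma+i\Omega\ge t\,i\Omega_A\}.\tag{3}$$

Inequalities of this type have served as tests of separability and extendibility [8,15]. If $\rho$ has full rank, then $\gamma+i\Omega>0$, and hence $\delta>0$.

Let $\hat E=E^{\oplus N}\oplus(\mathbb 1+i\Omega)$, where the last block describes any number of vacuum modes. Let $\mathcal E_m$ be the set of Hermitian $2m\times2m$ matrices $E'$ such that

$$E'\ge T^\dagger\hat ET,\qquad T^\dagger\Omega T=T^T\Omega T=\Omega\tag{4}$$

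for some $\hat E$ and some complex matrix $T$.

**Theorem 1. –** *Let $\rho$ be any bipartite Gaussian state, let Alice be Gaussian, and let Bob be unrestricted.*

*(a) The reachable states with $m$ modes on Alice's side form the closed convex hull of the states $(\Phi\otimes\mathrm{id})(\psi)$, where $\psi$ is arbitrary and $\Phi$ is a Gaussian channel with $E(\Phi)\in\mathcal E_m$. Membership in $\mathcal E_m$ is a semidefinite program. Every reachable state is reachable from fewer than $5m$ copies.*

*(b) If $\delta>0$, no pure entangled state is reachable, for any $m$. If $\delta=0$, every state is reachable.*

*(c) For $m=1$, the supremum of $E_N$ over reachable states is $-\log_2\nu_*$. Here $\nu_*$ is the largest $\nu\in[0,1]$ for which a real symmetric $2\times2$ matrix $K$ satisfies $K_{11}+2K_{12}+K_{22}\ge4\nu$ and*

$$\begin{pmatrix}(1+\nu)E&0\\0&(1-\nu)\bar E\end{pmatrix}\ge K\otimes i\Omega,\qquad -\begin{pmatrix}0&0\\0&2-2\nu\end{pmatrix}\le K\le\begin{pmatrix}2+2\nu&0\\0&0\end{pmatrix}.\tag{5}$$

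*One always has $\nu_*\ge\delta/(4-\delta)$. If Alice holds one mode of $\rho$, write $E=Y+(1-\kappa)i\Omega$ with $Y$ real, and put $r=(\det Y)^{1/2}$. Then $\nu_*=1$ if $r\ge1+\kappa$, and otherwise*

$$\nu_*=\begin{cases}r/(1+\kappa),&\kappa\le1,\\[2pt] \big([r^2-(\kappa-1)^2]/4\kappa\big)^{1/2},&\kappa\ge1.\end{cases}\tag{6}$$

For two Gaussian parties, let $\hat\gamma=\gamma^{\oplus N}\oplus\mathbb 1$, with vacuum modes on both sides. Let $\mathcal G$ be the set of real symmetric matrices $\gamma'$ such that, for some $\hat\gamma$ and some real $T$,

$$\gamma'\ge T^T\hat\gamma T,\qquad T^T\Omega_AT=\Omega_A,\qquad T^T\Omega_BT=\Omega_B .\tag{7}$$

**Theorem 2. –** *Let both parties be Gaussian, and let $\rho'$ be a Gaussian state of $m$ modes in total, with covariance matrix $\gamma'$. The following are equivalent.*

*(a) The state $\rho'$ is reachable from $\rho$.*

*(b) The matrix $\gamma'$ lies in the closure of $\mathcal G$. This is decided by a semidefinite program.*

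*(c) For all Hermitian matrices $H_A,H_B$ of equal size with $-\mathbb 1\le H_A,H_B\le\mathbb 1$, the inequality*

$$\mathbb 1\otimes\gamma+H_A\otimes i\Omega_A+H_B\otimes i\Omega_B\ge0\tag{8}$$

*implies the same inequality for $\gamma'$.*

*In that case $\rho'$ can be approached deterministically from fewer than $4m$ copies.*

The proofs are divided into six lemmata. The idea is to view the shared state as the output of a channel from Bob to Alice. Bob's operations only choose the input of this channel, and Alice's act on its noise matrix. We begin with the channel.

**Lemma 1. –** *Every bipartite Gaussian state has the form $(\Phi\otimes\mathrm{id})(\varphi)$, where $\varphi$ is pure and $\Phi$ is a Gaussian channel with $E(\Phi)=E$. The matrix $X$ of $\Phi$ has the same range as $C$. For every state $\psi$, Bob alone can approach $(\Phi\otimes\mathrm{id})(\psi)$ by filtering one copy.*

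*Proof.* Bob removes his first moments and brings $\gamma_B$ to the Williamson form $\bigoplus_jb_j\mathbb 1_2$. Modes with $b_j=1$ are pure and factor off, so we omit them. Put $Z=\mathrm{diag}(1,-1)$ and $s_j=(b_j^2-1)^{1/2}$. Let $\varphi$ be the product of two-mode squeezed vacua with diagonal blocks $b_j\mathbb 1_2$ and off-diagonal blocks $s_jZ$. Define

$$X=C\bigoplus_j Z/s_j,\qquad Y=\gamma_A-X\gamma_BX^T .$$

With a suitable $d$, the map $\Phi$ turns $\varphi$ into $\rho$. Since $Z(b_j+i\Omega)Z/s_j^2=(b_j+i\Omega)^{-1}$, we have $E(\Phi)=E\ge0$, so $\Phi$ is a channel.

Now $|\varphi\rangle=\sum_n\sqrt{p_n}|n\rangle|n\rangle$ with all $p_n>0$. Purify $\psi$ on Bob's side and approximate the purification by a finite sum $\sum_n|n\rangle|\beta_n\rangle$. This vector is produced by a filter proportional to the finite-rank operator $\sum_np_n^{-1/2}|\beta_n\rangle\langle n|$. ∎

**Lemma 2. –** *Let Alice apply a Gaussian operation to $\rho^{\otimes N}$ and keep $m$ modes. For fixed outcomes, the result is a Gaussian state with noise matrix in $\mathcal E_m$. Conversely, for every $E'\in\mathcal E_m$, some operation on fewer than $5m$ copies yields a noise matrix $E''\le E'$. Membership in $\mathcal E_m$ is a semidefinite program.*

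*Proof.* All ancillas can be appended first and all measurements made last. Alice then keeps quadratures $MR$ and measures quadratures $FR$, where the real matrices $M,F$ satisfy

$$M\Omega M^T=\Omega,\qquad F\Omega M^T=0,\qquad F\Omega F^T=0 .\tag{9}$$

Every such pair can be realized, by completion to a symplectic basis.

Homodyne detection replaces the covariance matrix by its Schur complement with respect to the measured block [2–4]. The measured quadratures commute with each other and with all retained ones, so their rows in $\gamma+i\Omega$ are real. The same Schur complement may therefore be taken in $\gamma+i\Omega$. Successive Schur complements are successive minimizations. Minimizing over Bob's components first, we find

$$v^\dagger E''v=\min_{s}\,(M^Tv+F^Ts)^\dagger\hat E\,(M^Tv+F^Ts),\tag{10}$$

with $s$ complex. The minimizer can be chosen linear, $s=Lv$. By Eq. (9), the matrix $T=M^T+F^TL$ satisfies Eq. (4) with $E'=E''$.

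Conversely, let $T$ satisfy Eq. (4) and write $T=M^T+iF^T$ with $M,F$ real. Subtracting the two constraints gives $F\Omega T=0$, and Eq. (9) follows. The choice $s=iv$ in Eq. (10) shows that $E''\le T^\dagger\hat ET\le E'$.

Let $T_j$ be the block of $T$ belonging to copy $j$, and let $S_j=(\mathrm{Re}\,T_j,\mathrm{Im}\,T_j)$. The copies enter Eq. (4) only through $\sum_jT_j^\dagger ET_j$ and $\sum_jS_j^T\Omega S_j$. These comprise $4m^2+(8m^2-2m)$ real linear functions of

$$J=\sum_j\mathrm{vec}(S_j)\,\mathrm{vec}(S_j)^T .$$

Every real $J\ge0$ arises in this way, from $\mathrm{rank}\,J$ copies. The ancillas contribute a second variable of the same kind. Hence Eq. (4) is a semidefinite program.

Finally, if $k$ real linear equations have a positive semidefinite solution, they have one whose rank $N$ obeys $N(N+1)/2\le k$ [16]. Here this gives $N(N+1)\le24m^2-4m$, so $N<5m$. ∎

The next lemma shows that a smaller noise matrix is always at least as useful.

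**Lemma 3. –** *Let a Gaussian state have noise matrix $E''\le E(\Phi')$ for a Gaussian channel $\Phi'$. Then every state $(\Phi'\otimes\mathrm{id})(\psi)$ is reachable from one copy of it.*

*Proof.* Alice displaces her modes by a Gaussian random vector, chosen to add $\epsilon\mathbb 1$ to $\gamma_A$. Bob appends a coherent state centered at the same vector. The new state is Gaussian and has correlation block $(C,\epsilon\mathbb 1)$. By Eq. (2), its noise matrix is at most $E''+\epsilon\mathbb 1$. Lemma 1 represents it by a channel $\Phi$ with parameters $X,Y,d$, where $X$ is surjective.

Let $\Phi'_\epsilon$ have parameters $X',Y'+2\epsilon\mathbb 1,d'$, where $X',Y',d'$ belong to $\Phi'$. Let $\Pi$ be the orthogonal projector onto $\ker X$. Define $\Phi_1$ by

$$X_1=X^{\rm MP}X',\qquad Y_1=X^{\rm MP}(Y'+2\epsilon\mathbb 1-Y)(X^{\rm MP})^T+s\Pi,\qquad d_1=X^{\rm MP}(d'-d).$$

Then $\Phi\circ\Phi_1=\Phi'_\epsilon$, and

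$$XE(\Phi_1)X^T=E(\Phi'_\epsilon)-E(\Phi)\ge\epsilon\mathbb 1 .$$

Thus $E(\Phi_1)$ is positive definite on $\ker\Pi$, independently of $s$. For large $s$ it is positive everywhere, and $\Phi_1$ is a channel. Apply the last part of Lemma 1 to the state $(\Phi_1\otimes\mathrm{id})(\psi)$, and let $\epsilon\to0$. ∎

We now turn to the obstruction. It must survive limits in which neither the energy nor the number of copies is bounded. We therefore formulate it through the Husimi function, writing $|z\rangle$ for the coherent state with first moments $z\in\mathbb R^{2m}$.

**Lemma 4. –** *Let $\delta>0$ and $\epsilon=\min\{\delta,1\}$. Let $\sigma$ lie in the closed convex hull described in Theorem 1(a), and let $|\beta\rangle$ be any vector on Bob's side. Then $Q(z)=\langle z,\beta|\sigma|z,\beta\rangle$ satisfies*

$$Q(z+h)\le e^{|h|^2/\epsilon}\,[Q(z)\,Q(z+2h)]^{1/2}\qquad\text{for all }z,h .\tag{11}$$

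*Proof.* The inequality is preserved by limits and, as the geometric mean is concave, by mixtures. So let $\sigma=(\Phi\otimes\mathrm{id})(\psi)$ with $E(\Phi)\in\mathcal E_m$. Both $E$ and $\mathbb 1+i\Omega$ dominate $\epsilon\,i\Omega$, so Eq. (4) gives $E(\Phi)\ge\epsilon\,i\Omega$. For $Y_0=Y+(1-\epsilon)\mathbb 1$ it follows that

$$Y_0-iX\Omega X^T=[E(\Phi)-\epsilon\,i\Omega]+(1-\epsilon)(\mathbb 1-i\Omega)\ge0 .$$

This is the condition for $(X,Y_0)$ to define a Gaussian measurement [14].

Let $\chi_\beta$ be the characteristic function of the positive operator $\langle\beta|\psi|\beta\rangle$. Then $\chi_\beta(X^T\xi)e^{i\xi^Td-\xi^TY_0\xi/4}$ is the Fourier transform of a finite positive measure $\mu$. Up to a constant, the Fourier transform of $Q$ is the same function multiplied by $e^{-\epsilon|\xi|^2/4}$. Hence $Q$ is proportional to the convolution of $\mu$ with $g(z)=e^{-|z|^2/\epsilon}$. Since

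$$g(z+h)=e^{|h|^2/\epsilon}[g(z)g(z+2h)]^{1/2},$$

the Cauchy–Schwarz inequality gives Eq. (11). ∎

The exact value of the log-negativity requires two more facts. The first is essentially the transposition bound of Holevo and Werner [17], and we include its short proof.

**Lemma 5. –** *Let $\Phi$ be a Gaussian channel with one output mode, with $E(\Phi)=Y+(1-\kappa)i\Omega$ and $r=(\det Y)^{1/2}$. For every $\psi$, the partial transpose of $(\Phi\otimes\mathrm{id})(\psi)$ has trace norm $1$ if $r\ge1+\kappa$, and at most $(1+\kappa)/r$ otherwise. In the latter case $\kappa>0$, and for $X=\sqrt\kappa\,\mathbb 1$, $Y=r\mathbb 1$ the bound is approached by two-mode squeezed vacua.*

*Proof.* Positivity of $E(\Phi)$ means $r\ge|1-\kappa|$. Transposing Bob's system amounts to applying $\Phi\circ\Theta$ to the state $\psi^T$, where $\Theta$ transposes the input. This map has parameters $\tilde X,Y$ with $\tilde X\Omega\tilde X^T=-\kappa\Omega$. If $r\ge1+\kappa$, then $r\ge|1+\kappa|$, and the map is a channel.

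Otherwise $\kappa>0$, and we may assume $r>0$. The rows of $(\tilde X,\sqrt{1+\kappa}\,\mathbb 1_2)$ form a canonical pair. So $\Phi\circ\Theta$ consists of appending the Gaussian operator with covariance matrix $Y/(1+\kappa)$, applying a Gaussian unitary, and taking a partial trace. With $s=r/(1+\kappa)<1$, that operator has eigenvalues $2(s-1)^n/(s+1)^{n+1}$ and trace norm $1/s$. This proves the bound.

For a two-mode squeezed input with diagonal blocks $b\mathbb 1_2$, the symplectic eigenvalues of the partially transposed output have sum $(1+\kappa)b+r$ and product $rb+\kappa$. The smaller one tends to $r/(1+\kappa)$ as $b\to\infty$. Its inverse is the trace norm [11]. ∎

**Lemma 6. –** *For $0\le\nu\le1$,*

$$\inf\{2r+2\nu(1-\kappa):\ r\mathbb 1+(1-\kappa)i\Omega\in\mathcal E_1\}=\max\{K_{11}+2K_{12}+K_{22}:\ K\text{ obeys Eq. (5)}\}.$$

*Proof.* Let $e_+$ and $e_-=\bar e_+$ be unit eigenvectors of the one-mode matrix $i\Omega$, with eigenvalues $\pm1$. Write $\langle x,y\rangle=x^\dagger i\Omega y$. For $T$ as in Eq. (4), put $p=Te_+$ and $q=\overline{Te_-}$. The constraints on $T$ become

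$$\langle p,p\rangle=\langle q,q\rangle=\langle p,q\rangle=1,\qquad\langle p,\bar q\rangle=0 .$$

In the basis $e_\pm$, the matrix $T^\dagger\hat ET$ has diagonal entries $u=p^\dagger\hat Ep$ and $w=\bar q^\dagger\hat E\bar q$, and off-diagonal entry $p^\dagger\hat E\bar q$.

Double the number of copies and ancillas, and replace $p,q$ by $(p,ip)/\sqrt2$ and $(q,iq)/\sqrt2$. This preserves $u$, $w$, and the Gram matrix of $p,q$ in the form $\langle\cdot,\cdot\rangle$. It makes both $\langle p,\bar q\rangle$ and $p^\dagger\hat E\bar q$ vanish, so these two quantities can be ignored. The matrix $r\mathbb 1+(1-\kappa)i\Omega$ has eigenvalues $r\pm(1-\kappa)$ on $e_\pm$. The infimum in the lemma is therefore $f(G_0)$, where all entries of $G_0$ equal $1$ and

$$f(G)=\inf\{(1+\nu)u+(1-\nu)w:\ p,q\text{ have Gram matrix }G\}.$$

Vacuum modes realize every Hermitian $G$, so $f$ is finite. It is nonnegative and positively homogeneous, and direct sums show that it is subadditive. By the Hahn–Banach theorem, $f(G_0)$ is the maximum at $G_0$ of the linear functionals $\sum_{jk}K_{jk}G_{jk}$, with $K$ Hermitian, that lie below $f$.

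Such a functional lies below $f$ exactly when the first inequality of Eq. (5) holds both for $E$ and for the vacuum matrix $\mathbb 1+i\Omega$. In the basis $e_\pm$, the vacuum condition is the second part of Eq. (5). Conjugation by a diagonal unitary makes $K_{12}$ nonnegative, preserves Eq. (5), and does not lower the objective. So $K$ can be taken real. ∎

*Proof of Theorem 1.* (a) Consider any protocol. If Bob first projects his share onto sufficiently many Fock states, the accepted output changes arbitrarily little. His operations then have a finite-dimensional input, so they possess densities even when his outcomes are continuous. For almost every record $t$, the conditional state is proportional to $(\mathcal A_t\otimes\mathcal B_t)(\rho^{\otimes N})$. Here $\mathcal A_t$ is a Gaussian operation with fixed outcomes, and $\mathcal B_t$ is bounded and completely positive.

These two maps commute. Applying $\mathcal A_t$ first gives, by Lemmata 1 and 2, a state $(\Phi_t\otimes\mathrm{id})(\varphi_t)$ with $E(\Phi_t)\in\mathcal E_m$. The map $\mathcal B_t$ changes only $\varphi_t$. The accepted output is a mixture of such states.

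Conversely, let $E(\Phi)\in\mathcal E_m$. Alice performs the operation of Lemma 2 on fewer than $5m$ copies, and the parties undo the outcome-dependent displacements. Lemma 3 then reaches every state $(\Phi\otimes\mathrm{id})(\psi)$. Mixtures are obtained by choosing among protocols at random, with weights adjusted for their success probabilities.

(b) Let $\delta>0$, and let $|\Psi\rangle$ be entangled. The vectors $\langle z|\Psi\rangle$ on Bob's side span a space of dimension at least two. Choose $z,h$ such that $\langle z|\Psi\rangle$ and $\langle z+h|\Psi\rangle$ are linearly independent. Choose $|\beta\rangle$ orthogonal to the first vector but not to the second. Then $Q(z)=0<Q(z+h)$, which violates Eq. (11). Hence $|\Psi\rangle$ is not reachable.

Now let $\delta=0$, and take $\nu=0$ in Lemma 6. Equation (5) requires $E\ge K_{11}i\Omega$ and $K_{11}\ge0$, so $K_{11}=0$. Its second part then forces $K_{12}=0$ and $K_{22}\le0$. Thus $\inf r=0$. Since $r\mathbb 1+(1-\kappa)i\Omega\le2r\mathbb 1$, we have $\epsilon\mathbb 1\in\mathcal E_1$ for all $\epsilon>0$. By direct sums, $\epsilon\mathbb 1\in\mathcal E_m$. The channels with $X=\mathbb 1$, $Y=\epsilon\mathbb 1$, $d=0$ converge to the identity, so part (a) shows that every state is reachable.

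(c) By Lemma 6, a number $\nu$ is feasible exactly when $r\ge\nu(1+\kappa)$ for all $r\mathbb 1+(1-\kappa)i\Omega\in\mathcal E_1$. The set $\mathcal E_1$ is invariant under symplectic congruences and under adding $\epsilon\mathbb 1$. The same inequality therefore extends to all its members, with $r=(\det Y)^{1/2}$.

Lemma 5 now bounds the trace norm by $1/\nu_*$ on the states generating the hull, and shows that this value is approached. The trace norm of the partial transpose is convex and lower semicontinuous, so the bound holds on the closed convex hull. The choice $\nu=\delta/(4-\delta)$, $K=\mathrm{diag}(4\nu,0)$ is feasible, which gives $\nu_*\ge\delta/(4-\delta)$.

It remains to derive Eq. (6). If $Y$ is singular, then $r=0$, $\kappa=1$, and $\delta=0$. Part (b) gives $\nu_*=0$, as claimed. Otherwise Alice can arrange that $Y=r\mathbb 1$. Put $\nu=\sin\theta$ with $0\le\theta<\pi/2$, and write

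$$K=D(Z-H)D,\qquad D=\mathrm{diag}(\sqrt{1+\nu},\sqrt{1-\nu}),\qquad H=\begin{pmatrix}t+x&-y\\-y&t-x\end{pmatrix}.$$

In the basis $e_\pm$, Eq. (5) becomes $-r\le H-\kappa Z\le r$ and $-1\le H\le1$. With $\zeta=x+iy$, the complete set of conditions is

$$|\zeta-\kappa|+|t|\le r,\qquad|\zeta|+|t|\le1,\qquad\mathrm{Im}[(1+\zeta)e^{-i\theta}]\ge t .$$

Replacing $\zeta$ by $\zeta+i|t|e^{i\theta}$ allows us to set $t=0$. The first two conditions then define a convex lens, which contains the point $1$. Hence $\nu$ is feasible exactly when this lens meets the line $\zeta=-1+se^{i\theta}$, $s\in\mathbb R$.

If $r\ge1+\kappa$, the lens contains $-1$, and $\nu_*=1$. Otherwise $\kappa>0$. The line lies in the unit disc for $0\le s\le2\cos\theta$, and on it

$$|\zeta-\kappa|^2=[s-(1+\kappa)\cos\theta]^2+(1+\kappa)^2\sin^2\theta .$$

Minimizing over this interval gives the condition

$$(1+\kappa)^2\sin^2\theta+\max\{\kappa-1,0\}^2\cos^2\theta\le r^2,$$

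which is Eq. (6). ∎

The second theorem uses the same tools with real matrices. Its condition (c) is an inclusion of free spectrahedra, and its equivalence with a semidefinite program parallels the theory of Ref. [18].

*Proof of Theorem 2.* For a fixed record, each party keeps and measures quadratures as in Eq. (9). The output is Gaussian, and its covariance matrix is a real Schur complement. As in Lemma 2, it equals $T^T\hat\gamma T$ with

$$T=(M_A\oplus M_B)^T+(F_A\oplus F_B)^TL$$

for some real $L$. This $T$ obeys Eq. (7), so the covariance matrix lies in $\mathcal G$.

(b)⇒(a). Given $T$ obeying Eq. (7), write

$$T^T=\begin{pmatrix}M_A&F_B\\F_A&M_B\end{pmatrix},$$

with rows split by the output party and columns by the input party. The constraints say precisely that both pairs $(M,F)$ obey Eq. (9). The corresponding measurements yield a covariance matrix at most $T^T\hat\gamma T$. Displacements, including correlated random ones, then produce any larger covariance matrix and any first moments deterministically. Limits give the closure.

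The copies enter through $6m^2-m$ real linear functions of $\sum_j\mathrm{vec}(T_j)\mathrm{vec}(T_j)^T$. As in Lemma 2, fewer than $4m$ copies suffice. Condition (b) is the semidefinite program $\inf\{s:\gamma'+s\mathbb 1\in\mathcal G\}\le0$.

(b)⇒(c). Inequality (8) holds for vacuum modes and is preserved by direct sums. It therefore holds for $\hat\gamma$. Congruence with $\mathbb 1\otimes T$ transfers it to $\mathcal G$, and hence to its closure.

For the remaining implications, suppose that (b) fails. The set $\mathcal G$ is convex by direct sums, consists of positive matrices, and is stable under adding positive matrices. So there is a real $W>0$ with

$$\mathrm{tr}\,W\gamma'<w:=\inf_{\gamma''\in\mathcal G}\mathrm{tr}\,W\gamma'' .$$

To see that (a) fails, write $W=\sum_j\xi_j\xi_j^T$. The function $1-e^{-x}$ is subadditive, so every Gaussian state with covariance matrix in $\mathcal G$ satisfies

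$$\sum_j\big(1-|\chi(\sqrt s\,\xi_j)|\big)\ge1-e^{-sw/4}\qquad\text{for all }s>0 .$$

The left side is concave and continuous in the state, so this holds for all reachable states. If $\rho'$ were reachable, dividing by $s$ and letting $s\to0$ would give $\mathrm{tr}\,W\gamma'\ge w$, a contradiction.

To see that (c) fails, define for real antisymmetric $\Delta_A,\Delta_B$

$$f(\Delta_A,\Delta_B)=\inf\{\mathrm{tr}\,WT^T\hat\gamma T:\ T^T\Omega_AT=\Delta_A,\ T^T\Omega_BT=\Delta_B\}.$$

As in Lemma 6, $f$ is finite and sublinear. There are thus real antisymmetric $K_A,K_B$ with $\mathrm{tr}\,K_A^T\Delta_A+\mathrm{tr}\,K_B^T\Delta_B\le f$, such that both sides equal $w$ at $(\Omega_A,\Omega_B)$. Stacking the columns of $T$ into one vector, this bound says

$$W\otimes\gamma-K_A\otimes\Omega_A-K_B\otimes\Omega_B\ge0,\qquad W\otimes\mathbb 1-K_{A,B}\otimes\Omega\ge0 .$$

Hence $H_{A,B}=W^{-1/2}iK_{A,B}W^{-1/2}$ are Hermitian contractions obeying Eq. (8). With $\gamma'$ in place of $\gamma$, the first quadratic form takes the value $\mathrm{tr}\,W\gamma'-w<0$ on the stacked columns of the identity. So Eq. (8) fails for $\gamma'$. ∎

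We close with some consequences and with the limits of the approach. The theorem of Ref. [2] follows from the scalar case $H_A=-H_B\in[0,1]$ of Theorem 2(c). That case says that the smallest symplectic eigenvalue of the partial transpose, capped at one, cannot decrease.

The states of Ref. [2] have $\gamma_A=\gamma_B=a\mathbb 1_2$ and $C=cZ$. For them $\kappa=c^2/(a^2-1)\le1$ and $r=a(1-\kappa)$. If such a state is entangled, then even with an unrestricted Bob and any number of copies,

$$E_N\le\log_2\frac{a^2-1+c^2}{a\,(a^2-1-c^2)}$$

whenever Alice keeps one mode. By Lemmata 1 and 5, Bob approaches this value by filtering a single copy. His non-Gaussian operations thus give a finite gain for mixed states, and further copies do not raise it.

As a second example, let Alice keep one half of a two-mode squeezed vacuum. She sends the other half to Bob through a channel with transmissivity $\tau<1$ and environmental photon number $\bar n<\tau/(1-\tau)$. For sufficiently strong squeezing one has $\kappa\ge1$, and Eq. (6) gives

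$$\nu_*=(1-\tau)\sqrt{\bar n(\bar n+1)/\tau}\,.$$

At $\bar n=0$ this vanishes, in agreement with the known purification by noiseless amplification [9]. Any thermal background sets a ceiling that no operation of the receiver can lift.

Giedke and Cirac left open whether Gaussian operations might at least turn many mixed copies into one pure entangled state [4]. For every mixed two-mode Gaussian state the answer is no. The kernel of $\gamma+i\Omega$ is then at most one-dimensional, and a nonzero vector $z$ in it satisfies

$$z^\dagger i\Omega_Az+z^\dagger i\Omega_Bz=-z^\dagger\gamma z<0 .$$

One of the two terms is negative, and Eq. (3) gives $\delta>0$ for the corresponding party. If the kernel is trivial, $\delta>0$ for both. Theorem 1(b) applies in either case. For any number of modes, Theorem 2 decides the question for each pure Gaussian target.

The obstruction also applies to networks that start from a shared Gaussian state, since all nodes other than Alice may be merged into Bob. If that state has full rank, a Gaussian user cannot obtain pure entanglement with the rest of the network, however powerful the other nodes are.

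Our results concern which states can be reached, and they do not optimize rates or success probabilities. In particular, the protocols for $\delta=0$ may succeed only rarely. Non-Gaussian ancillas on Alice's side are not covered. For Gaussian states of full rank, Theorem 1 shows that distillation requires a non-Gaussian resource in both laboratories.

---

[1] G. Giedke, L.-M. Duan, J. I. Cirac, and P. Zoller, Quantum Inf. Comput. **1**(3), 79 (2001).

[2] J. Eisert, S. Scheel, and M. B. Plenio, Phys. Rev. Lett. **89**, 137903 (2002).

[3] J. Fiurášek, Phys. Rev. Lett. **89**, 137904 (2002).

[4] G. Giedke and J. I. Cirac, Phys. Rev. A **66**, 032316 (2002).

[5] J. Niset, J. Fiurášek, and N. J. Cerf, Phys. Rev. Lett. **102**, 120501 (2009).

[6] L. Lami, B. Regula, X. Wang, R. Nichols, A. Winter, and G. Adesso, Phys. Rev. A **98**, 022335 (2018).

[7] H. H. Jee, C. Sparaciari, and M. Berta, Phys. Rev. A **103**, 022420 (2021).

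[8] R. G. Ahmed and G. Smith, arXiv:2606.05097.

[9] T. C. Ralph and A. P. Lund, AIP Conf. Proc. **1110**, 155 (2009); M. Mičuda *et al.*, Phys. Rev. Lett. **109**, 180503 (2012). For single-copy amplification with thermal noise, see N. Walk, A. P. Lund, and T. C. Ralph, arXiv:1211.3794.

[10] S. Chakrabarty, arXiv:2610.08509.

[11] G. Vidal and R. F. Werner, Phys. Rev. A **65**, 032314 (2002).

[12] J. Eisert and M. B. Plenio, Phys. Rev. Lett. **89**, 097901 (2002).

[13] G. Giedke, J. Eisert, J. I. Cirac, and M. B. Plenio, Quantum Inf. Comput. **3**, 211 (2003).

[14] A. S. Holevo, *Quantum Systems, Channels, Information* (De Gruyter, Berlin, 2012), Chap. 12.

[15] O. V. Man'ko *et al.*, Phys. Lett. A **339**, 194 (2005); L. Lami, S. Khatri, G. Adesso, and M. M. Wilde, Phys. Rev. Lett. **123**, 050501 (2019).

[16] A. I. Barvinok, Discrete Comput. Geom. **13**, 189 (1995); G. Pataki, Math. Oper. Res. **23**, 339 (1998).

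[17] A. S. Holevo and R. F. Werner, Phys. Rev. A **63**, 032312 (2001).

[18] J. W. Helton, I. Klep, and S. McCullough, Math. Program. **138**, 401 (2013).
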